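\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}

\title{Sharper piercing bounds for graphs without large induced matchings or star forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h(G)$ be the least number of vertices needed to meet all maximum independent sets of a graph $G$. We show that if $G$ has no induced matching of size $t$, then $h(G)=O_t(\omega^{2t-2}/\log^{2t-3}\omega)$, where $\omega=\omega(G)$. This improves the bound $\omega^{3t-3+o(1)}$ of Ai, Liu, Xu and Zhou. The main step is the inequality $h(G)=O_t(\frac{|G|}{\alpha(G)}\log\omega)$. For every $t\ge3$ we give a matching construction, which expresses the largest possible $h(G)$ in terms of the largest possible $|G|/\alpha(G)$, up to a constant factor and a factor of two in $\omega$. We also prove that $h(G)$ is polynomial in $\omega$ when any fixed star forest is excluded as an induced subgraph, answering a question of Hajebi, Li and Spirkl.
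\end{abstract}

\section{Introduction}
Write $h(G)$ for the least number of vertices needed to meet all maximum independent sets of a graph $G$. The study of this parameter goes back to a conjecture of Bollob\'as, Erd\H{o}s and Tuza (see~\cite{CG}) that $\alpha(G)=\Omega(|G|)$ forces $h(G)=o(|G|)$. A counterexample was announced very recently by Xu~\cite{Xu}, building on a construction of Gao and Shangguan. Much stronger bounds can hold once an induced subgraph is forbidden. In analogy with $\chi$-boundedness, Hajebi, Li and Spirkl~\cite{HLS} asked when $h(G)$ is controlled by the clique number $\omega(G)$. They showed that this is so for graphs with no induced $P_5$, and that a polynomial bound in a hereditary class implies the Erd\H{o}s--Hajnal property for that class.

They also conjectured a polynomial bound for graphs with no \emph{induced matching} of size $t$, that is, no induced copy of $tK_2$, and they verified the case $t=2$. Ai, Liu, Xu and Zhou settled the conjecture with the following estimate, which to our knowledge has not been improved. Throughout, logarithms are natural, and bounds involving $\log\omega(G)$ are stated for graphs with at least one edge.

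\begin{theorem}[\cite{ALXZ}]\label{thm:old}
If $G$ has no induced matching of size $t$, then $h(G)\le 10t^t\omega(G)^{3t-3}\log\omega(G)$.
\end{theorem}

In this note we lower the exponent to $2t-2$. For large $\omega(G)$, the new bound is even smaller than Wagon's bound~\cite{Wagon} $\chi(G)\le\omega(G)^{2t-2}$ on the chromatic number of these graphs.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $t\ge2$, every graph $G$ with no induced matching of size $t$ satisfies
\[
h(G)\le C^t\,\frac{\omega(G)^{2t-2}}{(\log\omega(G))^{2t-3}}.
\]
\end{theorem}

To describe the optimal bound, let $h_t(k)$ and $f_t(k)$ be the suprema of $h(G)$ and of $|G|/\alpha(G)$, respectively, over all graphs $G$ with $\omega(G)\le k$ and no induced matching of size $t$. Repeatedly deleting a smallest set that meets all maximum independent sets shows that $h_t(k)\ge f_t(k)$, as noted in~\cite{HLS}. We show that piercing costs at most one further logarithm, and that for $t\ge3$ this logarithm is needed even at the extremal ratio.

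\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[(i)]
\item If $t\ge2$ and $G$ has no induced matching of size $t$, then $h(G)\le 400t^3\frac{|G|}{\alpha(G)}\log\omega(G)$.
\item For every $t\ge3$ there is $c_t>0$ such that, for all $k\ge2$,
\[
c_t\,f_t(\lfloor k/2\rfloor)\log k\le h_t(k)\le 400t^3f_t(k)\log k.
\]
\end{enumerate}
\end{theorem}

As $f_t(k)\le k^{2t-2}$, we have $f_t(2k)\le4^tf_t(k)$ infinitely often, so the two sides of (ii) agree up to a constant factor for infinitely many $k$.

Theorem~\ref{thm:sharp} reduces the optimal exponent to a Ramsey problem, which we do not solve. Let $O_t=K_{2,\dots,2}$ be the complement of $tK_2$. A graph with no $O_t$ subgraph has clique number less than $2t$. Hence Krivelevich's bound~\cite{Kri} $R(F,K_k)=\Omega_F\big((k/\log k)^{(e(F)-1)/(|F|-2)}\big)$, with $F=O_t$, gives
\begin{equation}\label{eq:ramsey}
f_t(k)\ge\frac{R(O_t,K_{k+1})-1}{2t}\ge k^{t-\frac1{2t-2}-o(1)}.
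\end{equation}
The optimal exponent thus lies between $t-\frac1{2t-2}$ and $2t-2$. Since $O_2=C_4$, any smaller exponent in Theorem~\ref{thm:main} for $t=2$ would prove the long-standing conjecture of Erd\H{o}s (see~\cite{CG}) that $R(C_4,K_k)=O(k^{2-\eps})$ for some $\eps>0$.

Our method also reaches beyond matchings. Hajebi, Li and Spirkl~\cite{HLS} proposed a polynomial bound for every excluded induced forest. For the disjoint union of two stars, they left open whether $h(G)$ is bounded by any function of $\omega(G)$. We obtain a polynomial bound for all \emph{star forests}, meaning disjoint unions of stars.

\begin{theorem}\label{thm:stars}
For every star forest $F$ there is $d$ such that every graph $G$ with no induced copy of $F$ satisfies $h(G)\le\omega(G)^d$.
\end{theorem}

The use of $\eps$-nets in this problem is due to~\cite{ALXZ}, where a factor $\omega(G)^{t-1}$ is lost in bounding the VC-dimension by a Ramsey number. Cheng and Xu~\cite{CX} pointed out that the polynomial number of maximum independent sets in these graphs also yields small piercing sets, of size depending on $|G|$. We combine the two viewpoints by showing that even the \emph{traces} of the maximum independent sets on a vertex subset are only polynomially many.

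\section{The proofs}
Let $\C F\subseteq2^V$ be a set system. We write $\tau(\C F)$ for the least size of a set meeting all members of $\C F$. The \emph{shatter function} $\pi_{\C F}(x)$ is the maximum of $|\{F\cap X:F\in\C F\}|$ over all $X\subseteq V$ with $|X|\le x$. We need the $\eps$-net theorem in the following form (see also~\cite{BEHW}).

\begin{theorem}[\cite{HW}]\label{thm:net}
Let $0<\eps\le 1$, and suppose that all members of $\C F\subseteq 2^V$ have size at least $\eps|V|>0$. If $m>8/\eps$ is an integer and $2\pi_{\C F}(2m)<2^{\eps m/2}$, then $\tau(\C F)\le m$.
\end{theorem}

Suppose that such a system satisfies $\pi_{\C F}(x)\le(A(x+1))^d$ for all $x$, where $d\ge1$ and $A\ge\max\{2,1/\eps\}$. Then
\begin{equation}\label{eq:net}
\tau(\C F)\le\lceil100d\eps^{-1}\log(dA)\rceil.
\end{equation}
Indeed, if $m$ is the right-hand side, then $2m+1\le500(dA)^2\le(dA)^{11}$, and so $2\pi_{\C F}(2m)\le(dA)^{13d}<2^{\eps m/2}$.

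We also use two classical facts.

\begin{theorem}[\cite{Wagon} and \cite{Ale,BY}]\label{thm:classical}
Let $t\ge1$, and let $G$ be a graph on $n\ge1$ vertices with no induced matching of size $t$. Then $\chi(G)\le\omega(G)^{2t-2}$, and $G$ has at most $n^{2t-2}$ maximal independent sets.
\end{theorem}

Passing to complements, we see that for any graph $H$ and $U\subseteq V(H)$,
\begin{equation}\label{eq:wagon}
\text{if $H[U]$ has no induced $O_j$, then }|U|\le\omega(H)\,\alpha(H[U])^{2j-2}.
\end{equation}

\subsection{Counting traces}
The key lemma holds for the star forest $tK_{1,s}$, and matchings are the case $s=1$. Write $N(D)=\bigcup_{u\in D}N(u)$.

\begin{lemma}\label{lem:key}
Let $s\ge1$ and $t\ge2$, and let $G$ have no induced $tK_{1,s}$. For a nonempty independent set $S$, put
$\C R(S)=\{S\setminus N(D):D\subseteq V(G),\ |D|\le t-1\}$.
\begin{enumerate}[(a)]
\item We have $|\C R(S)|\le\big(\chi(G)(|S|+1)^{st-1}\big)^{t-1}$.
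\item For every independent set $I$ there is $Z\in\C R(S)$ such that $I\cap S\subseteq Z$ and each vertex of $I$ has at most $s-1$ neighbors in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $W$ be a color class of an optimal coloring. The system $\{N(u)\cap S:u\in W\}$ cannot shatter $st$ points. Otherwise, split these points into $t$ groups of size $s$, and for each group take a vertex of $W$ whose neighbors among the $st$ points are exactly that group. These vertices are distinct and lie outside $S$, and since $W$ and $S$ are independent, we get an induced $tK_{1,s}$.

By the Sauer--Shelah lemma, the system has at most $\sum_{i<st}\binom{|S|}{i}\le(|S|+1)^{st-1}$ members. So there are at most $\chi(G)(|S|+1)^{st-1}$ sets $N(u)\cap S$ with $u\in V(G)$. One of them is empty (take $u\in S$). Thus each member of $\C R(S)$ is determined by a sequence of $t-1$ such sets.

(b) Choose $D\subseteq I$ maximizing $|N(D)\cap S|-(s-\frac12)|D|$, and let $Z=S\setminus N(D)$. Removing a vertex from $D$ does not increase this quantity, so every $u\in D$ has at least $s$ neighbors in $S\setminus N(D\setminus\{u\})$. Any $t$ vertices of $D$, each with $s$ such neighbors, would induce $tK_{1,s}$. Hence $|D|\le t-1$. Adding a vertex to $D$ does not increase the quantity either, so each vertex of $I$ has at most $s-1$ neighbors in $Z$. Finally, $I\cap S\subseteq Z$ because $I$ is independent.
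\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $\C F$ be the family of maximum independent sets of $G$, and let $\chi=\chi(G)$. Fix $X\subseteq V(G)$ with $1\le|X|\le x$. Given $I\in\C F$, extend $I\cap X$ to a maximal independent set $S$ of $G[X]$, and take $Z$ from Lemma~\ref{lem:key}(b) with $s=1$. No vertex of $Z$ has a neighbor in $I$, so $Z\subseteq I$ by the maximality of $I$. Therefore $I\cap X=I\cap S=Z\in\C R(S)$. Counting the choices of $S$ by Theorem~\ref{thm:classical} and those of $Z$ by Lemma~\ref{lem:key}(a), we get
\[
\pi_{\C F}(x)\le x^{2t-2}\big(\chi\cdot(x+1)^{t-1}\big)^{t-1}\le\big(\chi\cdot(x+1)\big)^{t^2}.
\]
Apply~\eqref{eq:net} with $\eps=\alpha(G)/|G|$, $A=\chi$ and $d=t^2$. Since $t^2\chi\le\omega(G)^{4t-2}$, this gives
\[
h(G)=\tau(\C F)\le\Big\lceil100t^2\frac{|G|}{\alpha(G)}\log(t^2\chi)\Big\rceil\le400t^3\frac{|G|}{\alpha(G)}\log\omega(G).\qedhere
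\]
\end{proof}

\subsection{The independence ratio}
Theorem~\ref{thm:main} follows at once from Theorem~\ref{thm:sharp}(i) and the next lemma.

\begin{lemma}\label{lem:ratio}
There is an absolute constant $\lambda>0$ such that $f_t(k)\le\big(\frac{k}{\lambda\log k}\big)^{2t-2}$ for all $t\ge1$ and $k\ge2$.
\end{lemma}

As in Szemer\'edi's bound $R(C_4,K_k)=O(k^2/\log^2k)$ (see~\cite{CLRZ}), the logarithms come from sparse neighborhoods. We obtain sparseness by a count similar to one of Gy\'arf\'as, Hubenko and Solymosi~\cite{GHS}, and then apply a theorem of Alon, Krivelevich and Sudakov.

\begin{theorem}[\cite{AKS}]\label{thm:AKS}
There is $c>0$ with the following property. If $H$ has maximum degree at most $\Delta$ and every neighborhood spans at most $\Delta^2/q$ edges, where $2\le q\le\Delta^2$, then $\alpha(H)\ge c|H|\log q/\Delta$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
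Let $\lambda$ be sufficiently small and put $p=\lambda\log k/k$. Let $H$ be an $n$-vertex graph with no induced $O_t$, with $\alpha(H)\le k$ and with $\omega(H)=w$. We prove by induction on $t$ that $n\le wp^{-(2t-2)}$. If $t=1$, then $H$ is complete and $n=w$.

Let $t\ge2$, and suppose that $w<p^{2t-2}n$. By~\eqref{eq:wagon} we have $n\le wk^{2t-2}$, so $pk>1$, that is, $k>e^{1/\lambda}$. Thus $k$ is large and $p\le k^{-1/2}$ is small. The common neighborhood of two nonadjacent vertices has no induced $O_{t-1}$. By induction, it has size at most $wp^{-(2t-4)}\le p^2n$.

\begin{claim}\label{cl:deg}
Let $x,y>0$ with $y^2\ge2xp^2$, and let $U\subseteq V(H)$ with $|U|\le xn$. Then at most $(2px/y)^{2t-2}n$ vertices have at least $yn$ neighbors in $U$.
\end{claim}

\begin{proof}
Let $B$ be the set of these vertices, and let $j=\lceil2x/y\rceil$. If $B$ contained $j$ pairwise nonadjacent vertices, then their neighborhoods would cover at least
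\[
jyn-\binom j2p^2n>jn\Big(y-\frac{xp^2}{y}\Big)\ge\frac{jyn}2\ge xn
\]
vertices of $U$, which is impossible. So $\alpha(H[B])<2x/y$, and~\eqref{eq:wagon} gives $|B|\le w(2x/y)^{2t-2}\le(2px/y)^{2t-2}n$.
\end{proof}

Put $\Delta=4pn$. By the claim with $U=V(H)$, $x=1$ and $y=4p$, at most $n/4$ vertices have degree at least $\Delta$. Delete them to obtain $H'$. Now let $U$ be a neighborhood in $H'$. By the claim with $x=4p$ and $y=8p^{4/3}$, at most $p^{4/3}n$ vertices have at least $8p^{4/3}n$ neighbors in $U$. So the number of edges in $U$ is at most
\[
\tfrac12\big(p^{4/3}n\cdot\Delta+\Delta\cdot8p^{4/3}n\big)=\tfrac98p^{1/3}\Delta^2\le p^{1/4}\Delta^2.
\]
Since $n>p^{-2}$, the number $q=p^{-1/4}$ satisfies $2\le q\le\Delta^2$. Also $\log q\ge\frac18\log k$. Theorem~\ref{thm:AKS} now yields
\[
\alpha(H')\ge c\cdot\frac{3n}{4}\cdot\frac{\log k}{32pn}=\frac{3ck}{128\lambda}>k,
\]
a contradiction.
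\end{proof}

\subsection{The construction}
The upper bound in Theorem~\ref{thm:sharp}(ii) follows from (i). For the lower bound we again work in the complement. We take two copies of a graph that is nearly extremal for $f_t(k)$, and add edges between them to create new maximum cliques that are hard to pierce. For this the graph must be sparse, which we show by dependent random choice, in the way it is used for Ramsey--Tur\'an problems~\cite{FS}.

\begin{lemma}[{\cite[Lemma 2.1]{FS}}]\label{lem:drc}
Let $H$ have $n$ vertices and average degree $d$, and let $\ell,r,m$ be positive integers with $n(d/n)^\ell-n^r(m/n)^\ell\ge m$. Then $H$ has a set of at least $m$ vertices, any $r$ of which have at least $m$ common neighbors.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Fix $t\ge3$. Since $h_t$ is nondecreasing and we may decrease $c_t$, it suffices to show that $h_t(2k)=\Omega_t(f\log k)$ for large $k$, where $f=f_t(k)$. By~\eqref{eq:ramsey}, $f\ge4k^{t-1/2}$.

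Let $g(a)=2a-a^{3/4}$. For $a\ge1$ we have $a\le g(a)\le2a$, and both $g(a)$ and $g(a)/a$ are increasing. Consider the nonempty graphs $H$ with no induced $O_t$ such that $\alpha(H)\le k$ and
\begin{equation}\label{eq:choice}
|H|\ge f\cdot g(\omega(H))/4.
\end{equation}
Such graphs exist by the definition of $f$. Choose one with the fewest vertices, and put $n=|H|$ and $w=\omega(H)$. By~\eqref{eq:choice} and~\eqref{eq:wagon},
\begin{equation}\label{eq:size}
wk^{t-1/2}\le fw/4\le n\le wk^{2t-2}.
\end{equation}

\begin{claim}\label{cl:H}
Let $\delta=1/(18t^2)$.
\begin{enumerate}[(a)]
\item Every set of at least $0.9n$ vertices of $H$ contains a clique of size $\lceil0.9w\rceil$.
\item We have $w\le\log^3k$.
\item The average degree of $H$ is at most $nk^{-\delta}$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) If $|U|\ge0.9n$ and $\omega(H[U])<0.9w$, then $g(\omega(H[U]))\le0.9g(w)$. So $H[U]$ is a smaller graph satisfying~\eqref{eq:choice}, a contradiction.

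(b) Suppose that $w>\log^3k$. Color the vertices independently and uniformly with two colors. By Hoeffding's inequality, a given clique has more than $w/2+w^{3/4}/100$ vertices of one color with probability at most $2e^{-\sqrt w/5000}$. By Theorem~\ref{thm:classical} and~\eqref{eq:size}, $H$ has at most $n^{2t-2}=e^{o(\sqrt w)}$ maximal cliques. So there is a coloring in which this happens for no clique. Its larger class $U$ has $|U|\ge n/2$ and
\[
g(\omega(H[U]))\le w+w^{3/4}/50-(w/2)^{3/4}\le g(w)/2.
\]
Again $H[U]$ is a smaller graph satisfying~\eqref{eq:choice}.

(c) Put $\ell=6t^2$, $r=2\lfloor t/2\rfloor$ and $m=wk^{t-1}+1$. By~\eqref{eq:size} and (b), we have $m/n\le k^{-1/3}$ and $n\le k^{2t}$, so $n^r(m/n)^\ell\le1$. If the average degree $d$ exceeds $nk^{-\delta}$, then $n(d/n)^\ell\ge nk^{-1/3}\ge m+1$, and Lemma~\ref{lem:drc} applies. By~\eqref{eq:wagon}, any $m$ vertices of $H$ contain an induced $O_j$ for every $j\le\lceil t/2\rceil$, because $2j-2\le t-1$. We can therefore find an induced $O_{\lfloor t/2\rfloor}$ in the set given by Lemma~\ref{lem:drc}, and then an induced $O_{\lceil t/2\rceil}$ in its common neighborhood. Together they induce $O_t$, a contradiction.
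\end{proof}

Put $L=\lfloor k^{\delta/2}\rfloor$ and $M=\lfloor n/(40Lw)\rfloor\ge f/(320L)$. A \emph{block} is a collection of $L$ disjoint cliques of size $\lceil0.9w\rceil$ with no edges between them. We find $M$ vertex-disjoint blocks in $H$, one clique at a time. At each step we avoid
\begin{itemize}
\item the at most $n/20$ vertices of degree greater than $20nk^{-\delta}$;
\item the at most $MLw\le n/40$ vertices already used;
\item the at most $Lw\cdot20nk^{-\delta}\le n/40$ neighbors of the cliques already in the current block.
\end{itemize}
At least $0.9n$ vertices remain, so Claim~\ref{cl:H}(a) supplies the next clique.

Replace each vertex of $H$ by a clique of size $9L$, joining two such cliques completely when the original vertices are adjacent. Call the result $H_1$. It has no induced $O_t$, since no two vertices of $O_t$ have the same closed neighborhood. Moreover $\alpha(H_1)\le k$. The cliques in the blocks now have size $b=9L\lceil0.9w\rceil\le L^2$, and $\omega(H_1)=9Lw<4b/3$. Put $\sigma=\frac14\log_4L$.

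\begin{claim}\label{cl:sets}
There are sets $S_{ij},S'_{ij}\subseteq[b]$ of size $2b/3$, for $i,j\in[L]$, with the following property. Whenever $T_1,\dots,T_L,T'_1,\dots,T'_L\subseteq[b]$ have total size at most $L\sigma/2$, there are $i,j$ with $T_i\cap S_{ij}=T'_j\cap S'_{ij}=\emptyset$.
\end{claim}

\begin{proof}
Choose the sets independently and uniformly. Each one misses a fixed set of size $a\le\sigma\le b/9$ with probability $\prod_{z=0}^{a-1}\frac{b/3-z}{b-z}\ge4^{-\sigma}=L^{-1/4}$. Fix the sets $T_i$ and $T'_j$. At most $L/2$ of them have size greater than $\sigma$, so at least $L^2/4$ pairs $(i,j)$ have $|T_i|,|T'_j|\le\sigma$. The probability that none of these pairs works is at most $(1-L^{-1/2})^{L^2/4}\le e^{-L^{3/2}/4}$. There are at most $(2Lb+1)^{L\sigma/2}=e^{O(L\log^2L)}$ choices of the sets $T_i,T'_j$, and a union bound proves the claim.
\end{proof}

Let $H_2$ be a disjoint copy of $H_1$. For each block $Q_1,\dots,Q_L$ of $H_1$, with copy $Q'_1,\dots,Q'_L$ in $H_2$, identify each of these cliques with $[b]$. Regard $S_{ij}$ as a subset of $Q_i$ and $S'_{ij}$ as a subset of $Q'_j$, and add all edges between $S_{ij}$ and $S'_{ij}$, for all $i,j\in[L]$. Let $H^*$ be the resulting graph. Clearly $\alpha(H^*)\le2k$.

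Consider a new edge $uv$, with $u\in S_{ij}$ and $v\in S'_{ij}$ in some block. Let $z\in V(H_1)$ be a common neighbor of $u$ and $v$. Being adjacent to $v$, it lies in some $S_{i'j}\subseteq Q_{i'}$ of the same block. Being adjacent to $u\in Q_i$, it has $i'=i$. The same argument applies in $H_2$. So all common neighbors of $u$ and $v$ lie in the clique $S_{ij}\cup S'_{ij}$. This has two consequences.

First, $H^*$ has no induced $O_t$. Indeed, as $t\ge3$, the ends of every edge of $O_t$ have two nonadjacent common neighbors. An induced copy therefore uses no new edge, and being connected, it would lie in $H_1$ or in $H_2$.

Second, every clique that uses a new edge lies in some $S_{ij}\cup S'_{ij}$. These sets have size $4b/3>\omega(H_1)$, so they are exactly the maximum cliques of $H^*$. By Claim~\ref{cl:sets}, a set meeting all of them has more than $L\sigma/2$ vertices in the union of each block and its copy. The complement of $H^*$ thus shows that
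\[
h_t(2k)\ge ML\sigma/2\ge f\sigma/640=\Omega_t(f\log k).\qedhere
\]
\end{proof}

\subsection{Star forests}
For star forests a small random sample need not meet all maximum independent sets, as a large perfect matching shows. We repair this by adding some carefully chosen neighbors of the sampled vertices.

\begin{lemma}\label{lem:local}
Let $G$ have no induced $tK_{1,s}$, let $\chi=\chi(G)$, and let $Y$ be an independent set with $|Y|\ge2s^2t\chi$. Let $U(Y)$ be the set of vertices with at most $s-1$ neighbors in $Y$. Then some set $T_Y$ of at most $s\chi$ vertices meets every maximum independent set of $G$ contained in $U(Y)$.
\end{lemma}

\begin{proof}
It suffices to find $y\in Y$ with at most $(s-1)\chi$ neighbors in $U(Y)$. Every maximum independent set contains $y$ or a neighbor of $y$, so we can then take $T_Y=\{y\}\cup(N(y)\cap U(Y))$.

Suppose there is no such $y$, and fix an optimal coloring. Each $y\in Y$ then has a monochromatic set $L_y$ of $s$ neighbors in $U(Y)$. There is $Y'\subseteq Y$ with $|Y'|\ge2s^2t$ such that all $L_y$ with $y\in Y'$ have the same color. For distinct $y,y'\in Y'$, draw an arc from $y$ to $y'$ if $y'$ has a neighbor in $L_y$. All out-degrees are at most $s(s-1)\le s^2-1$, so by Tur\'an's theorem some $t$ vertices of $Y'$ span no arc. Their sets $L_y$ are pairwise disjoint and disjoint from $Y$. These vertices and sets together induce $tK_{1,s}$, a contradiction.
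\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
Choose $s\ge1$ and $t\ge2$ such that $F$ is an induced subgraph of $tK_{1,s}$. Write $\chi=\chi(G)$ and $\alpha=\alpha(G)$. We show that
\begin{equation}\label{eq:stars}
h(G)=O_{s,t}\big(\chi^{3st^2}\big).
\end{equation}
Scott, Seymour and Spirkl~\cite{SSS} proved that graphs with no induced copy of a star forest $F$ satisfy $\chi\le\omega(G)^{O_F(1)}$. Since $h(G)=1$ when $\omega(G)=1$, the theorem follows from~\eqref{eq:stars}.

Put $r=2s^2t\chi$ and $m=\lceil200st^2\chi\log(2st^2\chi)\rceil$, so that $rm=O_{s,t}(\chi^3)$. If $\alpha<2\chi rm$, then $h(G)\le|G|\le\chi\alpha=O_{s,t}(\chi^5)$. So assume that $\alpha\ge2\chi rm$.

Fix an optimal coloring. For each color class $W$, let $\C P_W$ consist of the members of $\C R(W)$ of size at least $\alpha/\chi$. We first find $X_W\subseteq W$ with $|X_W|\le rm$ that has at least $r$ vertices in each member of $\C P_W$. If $\C P_W$ is empty, take $X_W=\emptyset$. Otherwise, note that the traces of $\C P_W$ on a nonempty set $X\subseteq W$ belong to $\C R(X)$. So $\pi_{\C P_W}(x)\le(2\chi\cdot(x+1))^{st^2}$ by Lemma~\ref{lem:key}(a). After deleting at most $rm$ vertices from $W$, each member of $\C P_W$ still has at least $\alpha/(2\chi)\ge|W|/(2\chi)$ vertices. We can therefore apply~\eqref{eq:net} $r$ times with $\eps=1/(2\chi)$, deleting the piercing set found each time. Let $X_W$ be the union of these $r$ disjoint sets, each of size at most $m$.

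Let $T$ be the union of the sets $T_Y$ from Lemma~\ref{lem:local}, over all classes $W$ with $X_W\neq\emptyset$ and all $Y\in\C R(X_W)$ with $|Y|\ge r$. By Lemma~\ref{lem:key}(a),
\[
|T|\le\chi\cdot\big(\chi\cdot(rm+1)^{st-1}\big)^{t-1}\cdot s\chi=O_{s,t}\big(\chi^{3st^2}\big).
\]
Now let $I$ be a maximum independent set, and choose a class $W$ with $|I\cap W|\ge\alpha/\chi$. Lemma~\ref{lem:key}(b) with $S=W$ gives $Z\in\C P_W$ in which each vertex of $I$ has at most $s-1$ neighbors. The set $Y=Z\cap X_W$ belongs to $\C R(X_W)$, has size at least $r$, and satisfies $I\subseteq U(Y)$. Hence $I$ meets $T_Y\subseteq T$, which proves~\eqref{eq:stars}.
\end{proof}

\end{document}
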